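\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\past}{p^\ast}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dp}{\mathcal{D}^{1,p}(\R^n)}

\begin{document}

\title[Stability for the anisotropic critical $p$-Laplace equation]{A short proof of stability for the anisotropic critical $p$-Laplace equation}
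\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B33, 35B35, 35J62}
\keywords{Anisotropic $p$-Laplacian, critical exponent, quantitative stability, $P$-function}

\begin{abstract}
We give a short proof of the stability theorem of Antonini, Ciraolo \& Gatti: for $1<p<n$, a positive solution of a perturbed anisotropic critical $p$-Laplace equation, whose energy excludes bubbling, lies within a power of the deficit from a bubble.

The proof uses neither Struwe's decomposition, nor the classification of solutions, nor upper decay estimates. It applies to norms of class $C^2$ and to bounded measurable coefficients, and it gives an exponent depending only on $n$ and $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $1<p<n$, write $p'=\frac{p}{p-1}$ and $\past=\frac{np}{n-p}$, and let $H$ be a norm on $\R^n$ with dual norm $H_0$. This paper concerns positive solutions of
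\begin{equation}\label{eq:main}
\Delta_p^H u+\kappa(x)\,u^{\past-1}=0\quad\text{in }\R^n,
\qquad \Delta_p^H u\coloneqq\frac1p\diver\bigl(\nabla_\xi H^p(\nabla u)\bigr),
\end{equation}
in the space $\Dp\coloneqq\{u\in L^{\past}(\R^n)\mid\nabla u\in L^p(\R^n)\}$, normed by $\norm{\nabla u}_{L^p(\R^n)}$.

For $\kappa\equiv1$ this is the Euler--Lagrange equation of the Sobolev inequality
\begin{equation}\label{eq:sobolev}
S_p\norm{u}_{L^{\past}(\R^n)}\le\norm{H(\nabla u)}_{L^p(\R^n)},
\end{equation}
where $S_p$ is the best constant, and it is solved by the $(p,H)$-\emph{bubbles}
\begin{equation}\label{eq:bubble}
U_p[z,\lambda](x)\coloneqq\left(\frac{\lambda^{\frac1{p-1}}\,n^{\frac1p}\bigl(\frac{n-p}{p-1}\bigr)^{\frac1{p'}}}{\lambda^{p'}+H_0^{p'}(x-z)}\right)^{\!\frac{n-p}{p}},\qquad z\in\R^n,\ \lambda>0.
\end{equation}
By a theorem of Cordero-Erausquin, Nazaret \& Villani~\cite{cnv}, every bubble $U$ gives equality in~\eqref{eq:sobolev}. Consequently,
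\begin{equation}\label{eq:bubble-energy}
\int_{\R^n}H^p(\nabla U)\,dx=\int_{\R^n}U^{\past}dx=S_p^n.
\end{equation}
The stability problem asks how far $u$ can be from a bubble when $\kappa$ is close to $1$.

\subsection{The Euclidean setting: earlier work.}

Suppose that $H$ is the Euclidean norm. For $\kappa\equiv1$, the bubbles are the only positive solutions in $\Dp$. This is due to Caffarelli, Gidas \& Spruck~\cite{cgs} for $p=2$, and to Damascelli, Merch\'an, Montoro \& Sciunzi~\cite{dmms}, V\'etois~\cite{vet}, and Sciunzi~\cite{sci} in general. Approximate solutions may instead split into several bubbles, as described by Struwe~\cite{str} and Mercuri \& Willem~\cite{mw}, so closeness to a single bubble requires a bound on the energy.

Under such a bound, Ciraolo, Figalli \& Maggi~\cite{cfm} proved a sharp estimate for $p=2$. For general $p$, Liu \& Zhang~\cite{lz} obtained the sharp exponent from spectral gap estimates, while Ciraolo \& Gatti~\cite{cg} obtained a non-sharp one by a $P$-function method. All three proofs pass from the energy bound to a neighborhood of a bubble through Struwe's decomposition.

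\subsection{The anisotropic setting.}

For general norms, the classification of energy solutions is due to Ciraolo, Figalli \& Roncoroni~\cite{cfr}. The finite energy assumption was recently removed by Le~\cite{le}, following the Euclidean work of Zhang~\cite{zha}. Stability was proved by Antonini, Ciraolo \& Gatti~\cite{acg}, who extended the method of~\cite{cg}.

We assume throughout that $H\in C^2(\R^n\setminus\{0\})$ and that, for some $0<\lambda_H\le\Lambda_H$,
\begin{equation}\label{eq:ellipticity}
\lambda_H\Id\le\tfrac12\nabla^2H^2(\xi)\le\Lambda_H\Id\quad\text{for all }\xi\ne0.
\end{equation}
Set $V\coloneqq H^p/p$ and $a\coloneqq\nabla V$. The map $a$ is odd and homogeneous of degree $p-1$. We have
\[
\nabla^2V=H^{p-2}\bigl(H\nabla^2H+(p-1)\nabla H\otimes\nabla H\bigr),\qquad
\tfrac12\nabla^2H^2=H\nabla^2H+\nabla H\otimes\nabla H,
\]
and each summand is non-negative. Hence, with $c,C>0$ depending on $p$ and $H$,
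\begin{equation}\label{eq:hessV}
c\abs{\xi}^{p-2}\Id\le\nabla^2V(\xi)\le C\abs{\xi}^{p-2}\Id\quad\text{for all }\xi\neq0.
\end{equation}
In particular, $a$ is strictly monotone. The Legendre transform $V^\ast=H_0^{p'}/p'$ of $V$ is therefore of class $C^1$, with $\nabla V^\ast=a^{-1}$. The map $a^{-1}$ is homogeneous of degree $\frac1{p-1}$ and, by the inverse function theorem, of class $C^1$ away from the origin. Euler's relation gives
\begin{equation}\label{eq:euler}
\langle a(\xi),\xi\rangle=H^p(\xi)=p'\,V^\ast(a(\xi))
\quad\text{and, for }\xi\ne0,\quad
\nabla^2V(\xi)\,\xi=(p-1)\,a(\xi).
\end{equation}

A function $u\in\Dp$ is a weak solution of~\eqref{eq:main} if
\[
\int_{\R^n}\langle a(\nabla u),\nabla\psi\rangle\,dx=\int_{\R^n}\kappa\,u^{\past-1}\psi\,dx
\]
for all $\psi\in C_c^\infty(\R^n)$. For bounded $\kappa$, this extends by density to all $\psi\in\Dp$. As in~\cite{acg,cfm}, we put
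\[
\kappa_0(u)\coloneqq\frac{\int_{\R^n}H^p(\nabla u)\,dx}{\int_{\R^n}u^{\past}dx},
\qquad
\defi(u,\kappa)\coloneqq\norm[\big]{(\kappa-\kappa_0(u))\,u^{\past-1}}_{L^{(\past)'}(\R^n)}.
\]

\subsection{Main result.}

We prove the main stability theorem of~\cite{acg}, Theorem~1.3 there, in the following form.

\begin{theorem}\label{th:main}
Let $1<p<n$, let $H\in C^2(\R^n\setminus\{0\})$ be a norm satisfying~\eqref{eq:ellipticity}, and let $\kappa\in L^\infty(\R^n)$ be non-negative. Let $u\in\Dp$ be a positive weak solution of~\eqref{eq:main} with
\begin{equation}\label{eq:hyp}
\kappa_0(u)=1\quad\text{and}\quad\int_{\R^n}H^p(\nabla u)\,dx\le\frac32S_p^n.
\end{equation}
Then there are $z\in\R^n$ and $\lambda>0$ such that
\[
\norm[\big]{u-U_p[z,\lambda]}_{\Dp}\le C\defi(u,\kappa)^\vartheta.
\]
Here $\vartheta\in(0,1)$ depends only on $n$ and $p$, and $C\ge1$ only on $n$, $p$, $H$, and $\norm{\kappa}_{L^\infty(\R^n)}$.
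\end{theorem}

The statement in~\cite{acg} also assumes that $H\in C^{3,\beta}(\R^n\setminus\{0\})$, a condition described there as technical, that $\kappa$ is positive and of class $C^{1,1}_{\loc}$, and that the energy is at least $S_p^n/2$. Its exponent may depend on $H$ and $\norm{\kappa}_{L^\infty(\R^n)}$. Other values of $\kappa_0(u)$ reduce to Theorem~\ref{th:main} on multiplying $u$ by a constant.

The proof in~\cite{acg}, the only one we know of for general norms, first establishes an anisotropic Struwe decomposition and combines it with the classification theorem to place $u$ near a bubble. From this closeness it derives, along the lines of~\cite{cg}, uniform sharp decay estimates for $u$ and $\nabla u$. These control the error terms in an integral inequality for the $P$-function, and later the tail of $u$. Three observations make all of this preparation unnecessary and shorten what remains.
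\begin{enumerate}
\item After rescaling so that $\sup u=1$, we test a divergence identity with a \emph{negative} power of the $P$-function. The error terms are then controlled by the deficit and the energy, so we need not know in advance that $u$ resembles a bubble.
\item The pair $(u,\nabla u)$ is an explicit function of the $P$-function and the stress field. Approximating these by a constant and an affine map directly produces a bubble close to $u$ on a large ball.
\item What is left of $u$ has about half the energy of a bubble, at most. One application of~\eqref{eq:sobolev} shows that it is small.
\end{enumerate}
Apart from textbook facts, we use only~\eqref{eq:sobolev}, \eqref{eq:bubble-energy}, and the interior regularity recalled in Proposition~\ref{prop:reg}. All of these are also used in~\cite{acg}. The classification of energy solutions comes out as a by-product, see Remark~\ref{rem:class}. We do not reprove the multi-bubble decomposition of~\cite{acg}, and we make no attempt to find the sharp exponent.

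Several ingredients are borrowed. The plan of deriving stability from an integral estimate and two Poincar\'e inequalities on a large ball is that of~\cite{cg,acg}. For $\kappa\equiv1$, the identity in Lemma~\ref{lem:identity} belongs to the method of Obata~\cite{oba}, as developed by Serrin \& Zou~\cite{sz} and in~\cite{cfr}. Negative powers of the $P$-function, and the Euclidean case of Lemma~\ref{lem:matrix}, were used by Ou~\cite{ou} to classify solutions without an energy assumption. The conjugation which proves that lemma appears in~\cite{le}, where it is credited to~\cite{zha}; these works also normalize solutions by their supremum. Our last step is a quantitative form of a classical argument of Brezis \& Lieb~\cite{bl}. Our contribution is to show that these tools give stability with no prior compactness or decay theory.

\subsection{Structure of the paper.}

Section~\ref{sec:bounds} normalizes $u$ and collects the pointwise bounds we need. Section~\ref{sec:P} contains the integral estimate, and Section~\ref{sec:proof} deduces Theorem~\ref{th:main} from it. A standard boundedness lemma is proved in Appendix~\ref{app}.

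\section{Symmetries and a priori bounds}\label{sec:bounds}

From now on, $u$ and $\kappa$ are as in Theorem~\ref{th:main} and $\delta\coloneqq\defi(u,\kappa)$. The positive constants $c,C$ depend only on $n$, $p$, $H$, and $\norm{\kappa}_{L^\infty(\R^n)}$, and may change from line to line. We write $B_r$ for the Euclidean ball of radius $r$ about the origin. Integrals with no stated domain are over $\R^n$.

\begin{proposition}[Interior regularity]\label{prop:reg}
Let $w\in W^{1,p}_{\loc}(\R^n)$ weakly solve $-\Delta_p^Hw=f$ in $\R^n$, with $\abs{w}\le M$ and $\abs{f}\le M$. Then:
\begin{enumerate}
\item[(i)] $w\in C^1(\R^n)$, and $\abs{\nabla w}$ is bounded in terms of $n$, $p$, $H$, and $M$;
\item[(ii)] $a(\nabla w)\in W^{1,2}_{\loc}(\R^n)$.
\end{enumerate}
\end{proposition}

Part~(i) is the interior estimate of DiBenedetto~\cite{dib} and Tolksdorf~\cite[Theorem~1]{tol}, applied on unit balls; its structure conditions are~\eqref{eq:hessV}. Part~(ii) is due to Antonini, Ciraolo \& Farina~\cite[Theorem~1.1]{acf}. The proposition applies to $u$ by the following purely qualitative fact, proved in Appendix~\ref{app}.

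\begin{lemma}\label{lem:bounded}
The function $u$ is bounded.
\end{lemma}

For $x_0\in\R^n$ and $s>0$, replace $u$ and $\kappa$ by $s^{\frac{n-p}{p}}u(x_0+sx)$ and $\kappa(x_0+sx)$. This preserves~\eqref{eq:main}, \eqref{eq:hyp}, the deficit, $\norm{\kappa}_{L^\infty(\R^n)}$, the norm of $\Dp$, and the family of bubbles. We may therefore assume that
\begin{equation}\label{eq:normalization}
\sup_{\R^n}u=1\quad\text{and}\quad u(0)\ge\frac12.
\end{equation}
The lower bound below is the usual comparison with the fundamental solution, as in~\cite[Lemma~2.3]{sz}.

\begin{lemma}\label{lem:lower}
We have $\abs{\nabla u}\le C$ and $u(x)\ge c\,(1+\abs{x})^{-\frac{n-p}{p-1}}$ in $\R^n$.
\end{lemma}

\begin{proof}
The gradient bound is Proposition~\ref{prop:reg}(i). With~\eqref{eq:normalization}, it gives $u\ge\frac14$ on $\{H_0\le2\rho\}$ for some constant $\rho=c$. Let
\[
\Gamma\coloneqq\tfrac14\min\bigl\{1,(\rho/H_0)^{\frac{n-p}{p-1}}\bigr\}\in\Dp.
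\]
From $a(\nabla V^\ast(x))=x$ we get $a(\nabla H_0(x))=x/H_0(x)$. Thus, on $\{H_0>\rho\}$, the field $a(\nabla\Gamma)$ is a constant multiple of $x/H_0^n(x)$, which is divergence free. Since $(\Gamma-u)_+\in\Dp$ vanishes on $\{H_0\le2\rho\}$ and $\kappa\ge0$,
\[
\int\langle a(\nabla\Gamma)-a(\nabla u),\nabla(\Gamma-u)_+\rangle\,dx=-\int\kappa\,u^{\past-1}(\Gamma-u)_+\,dx\le0.
\]
The strict monotonicity of $a$ forces $\nabla(\Gamma-u)_+=0$, so $u\ge\Gamma$.
\end{proof}

\section{An integral inequality for the \texorpdfstring{$P$}{P}-function}\label{sec:P}

\subsection{The \texorpdfstring{$P$}{P}-function and the stress field.}

Let $b\coloneqq\frac1n\bigl(\frac{p}{n-p}\bigr)^{p-1}$ and define
\begin{equation}\label{eq:defs}
v\coloneqq u^{-\frac{p}{n-p}},\qquad X\coloneqq a(\nabla v),\qquad
P\coloneqq\frac{b+V^\ast(X)}{v},\qquad R\coloneqq\frac{nb\,(\kappa-1)}{v}.
\end{equation}
Our $P$ is the $P$-function of~\cite{acg} divided by $n$. We have $u^{\past}=v^{-n}$ and
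\begin{equation}\label{eq:gradu}
\nabla u=-\frac{n-p}{p}\,v^{-\frac np}\nabla v,\qquad a(\nabla u)=-\frac1{nb}\,v^{-\frac n{p'}}X.
\end{equation}
By~\eqref{eq:normalization} and Lemma~\ref{lem:lower},
\begin{equation}\label{eq:vbounds}
1\le v\le C(1+\abs{x})^{p'}\quad\text{and}\quad\abs{\nabla v}\le Cv^{\frac np}.
\end{equation}
Since $vP=b+H^p(\nabla v)/p'$ by~\eqref{eq:euler}, we also have
\begin{equation}\label{eq:Pcontrols}
H^p(\nabla v)\le p'vP,\qquad\abs{X}\le C(vP)^{\frac1{p'}},\qquad\abs{R}\le CP.
\end{equation}
For the same reason, $v^{1-n}P$ is a linear combination of $u^{\past}$ and $H^p(\nabla u)$, so~\eqref{eq:hyp} gives
\begin{equation}\label{eq:Penergy}
\int v^{1-n}P\,dx\le C.
\end{equation}

By Proposition~\ref{prop:reg}, $v$ is of class $C^1$, while $X$ and $P$ are continuous and belong to $W^{1,2}_{\loc}(\R^n)$. We introduce the matrices
\[
W\coloneqq(\partial_jX_i)_{ij}\quad\text{and}\quad E\coloneqq W-P\Id.
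\]
By~\eqref{eq:gradu}, equation~\eqref{eq:main} reads $\diver(v^{-n/p'}X)=nb\,\kappa\,v^{-1-n/p'}$, that is, $\diver X=nP+R$. Differentiating $vP=b+V^\ast(X)$ and using $\nabla V^\ast=a^{-1}$, we find $v\nabla P+P\nabla v=W^{\mathsf T}\nabla v$. In terms of $E$, these two facts are
\begin{equation}\label{eq:structure}
\tr E=R\quad\text{and}\quad v\nabla P=E^{\mathsf T}\nabla v\quad\text{a.e.\ in }\R^n.
\end{equation}

\subsection{The integral estimate.}

Our goal is to show that $E$ is small. We need one identity and one fact of linear algebra. Matrices carry the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:identity}
The field $Y\coloneqq EX-RX$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:identity}
\diver(v^{1-n}Y)=v^{1-n}\left\{\tr(E^2)-R^2+(n-1)R\left(\frac{H^p(\nabla v)}{v}-P\right)\right\}.
\end{equation}
\end{lemma}

\begin{proof}
The identity $\diver\bigl(WX-(\tr W)X\bigr)=\tr(W^2)-(\tr W)^2$ holds for any smooth field $X$ with Jacobian matrix $W$, and hence for any field in $W^{1,2}_{\loc}$ by mollification. Now $Y=WX-(\tr W)X+(n-1)PX$, with $W=E+P\Id$ and $\tr W=nP+R$. Therefore
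\[
\diver Y=\tr(E^2)-R^2-(n-1)PR+(n-1)\langle\nabla P,X\rangle.
\]
By~\eqref{eq:structure}, we also have $\langle\nabla v,Y\rangle=v\langle\nabla P,X\rangle-RH^p(\nabla v)$. In
\[
\diver(v^{1-n}Y)=v^{1-n}\diver Y-(n-1)\,v^{-n}\langle\nabla v,Y\rangle
\]
the terms containing $\nabla P$ cancel, and~\eqref{eq:identity} remains.
\end{proof}

\begin{lemma}\label{lem:matrix}
Almost everywhere in $\R^n$,
\[
\abs{E}^2\le C\tr(E^2)\quad\text{and}\quad\langle\nabla v,E^2X\rangle\le H^p(\nabla v)\tr(E^2).
\]
\end{lemma}

\begin{proof}
Almost everywhere on $\{X=0\}$ we have $W=0$, so $E=-P\Id$ and both claims hold. On the open set $\{X\ne0\}$, the chain rule shows that $\nabla v=a^{-1}(X)$ is in $W^{1,2}_{\loc}$ and that $W=A\,\nabla^2v$, where $A\coloneqq\nabla^2V(\nabla v)$. Hence
\[
F\coloneqq A^{-1/2}EA^{1/2}=A^{1/2}\,\nabla^2v\,A^{1/2}-P\Id
\]
is symmetric, and $\tr(E^2)=\abs{F}^2$. The eigenvalues of $A$ are comparable by~\eqref{eq:hessV}, so $\abs{E}\le C\abs{F}$. Finally, let $\zeta\coloneqq(p-1)^{-1/2}A^{1/2}\nabla v$. By~\eqref{eq:euler}, $X=A\nabla v/(p-1)$ and $\abs{\zeta}^2=H^p(\nabla v)$. Thus $\langle\nabla v,E^2X\rangle=\abs{F\zeta}^2\le H^p(\nabla v)\abs{F}^2$.
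\end{proof}

\begin{proposition}\label{prop:key}
Let $m\coloneqq\bigl(1-\frac1p\bigr)^2$. Then
\[
\int v^{1-n}P^{-m}\abs{E}^2\,dx\le C\delta^m.
\]
\end{proposition}

\begin{proof}
The exponent $m\in(0,1)$ is chosen so that
\[
mp'=1-\frac1p\quad\text{and}\quad\frac2{p'}-m=1-\frac1{p^2}.
\]
Write $\omega\coloneqq v^{1-n}P^{-m}$. For $r\ge1$, take $\phi\in C_c^\infty(B_{2r})$ with $0\le\phi\le1$, $\phi=1$ on $B_r$, and $\abs{\nabla\phi}\le2/r$. We test~\eqref{eq:identity} with $P^{-m}\phi^2$. This is justified by mollification, because $Y\in L^2_{\loc}$, the right-hand side of~\eqref{eq:identity} is in $L^1_{\loc}$, and the test function is continuous, compactly supported, and in $W^{1,2}$. By~\eqref{eq:Pcontrols}, the expression in braces is at least $\tr(E^2)-C\abs{R}P$. Therefore
\begin{equation}\label{eq:tested}
\int\omega\phi^2\left(\tr(E^2)-\frac mP\langle\nabla P,Y\rangle\right)dx
\le C\int\omega\phi^2\abs{R}P\,dx-2\int\omega\phi\,\langle Y,\nabla\phi\rangle\,dx.
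\end{equation}
By~\eqref{eq:structure}, Lemma~\ref{lem:matrix}, and~\eqref{eq:Pcontrols},
\[
\frac mP\langle\nabla P,Y\rangle=\frac{m}{vP}\Bigl(\langle\nabla v,E^2X\rangle-R\,\langle\nabla v,EX\rangle\Bigr)
\le\Bigl(1-\frac1p\Bigr)\tr(E^2)+C\abs{R}\abs{E}.
\]
The bracket on the left of~\eqref{eq:tested} is thus at least $c\abs{E}^2-C\abs{R}\abs{E}$. Moreover, $\abs{Y}\le C\abs{E}\abs{X}$ because $R=\tr E$, and $R^2\le C\abs{R}P$. Young's inequality now gives
\begin{equation}\label{eq:caccioppoli}
\int_{B_r}\omega\abs{E}^2dx\le C\int\omega\abs{R}P\,dx+\frac C{r^2}\int_{B_{2r}\setminus B_r}\omega\abs{X}^2dx.
\end{equation}

For the first term, H\"older's inequality yields
\[
\int\omega\abs{R}P\,dx=nb\int v^{-n}\abs{\kappa-1}P^{1-m}dx
\le nb\left(\int u^{\past}\abs{\kappa-1}^{\frac1m}dx\right)^{\!m}\left(\int v^{-n}P\,dx\right)^{\!1-m}.
\]
The last factor is bounded by~\eqref{eq:Penergy}, since $v\ge1$. Also $\abs{\kappa-1}^{1/m}\le C\abs{\kappa-1}$, and $\int u^{\past}\abs{\kappa-1}\,dx\le\delta\norm{u}_{L^{\past}(\R^n)}\le C\delta$. Hence the first term is at most $C\delta^m$.

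For the second term, let $h\coloneqq v^{p-1}r^{-p}$. By~\eqref{eq:vbounds}, $h\le C$ on $B_{2r}$. Using~\eqref{eq:Pcontrols} and $2/p>1/p^2$, we obtain there
\[
r^{-2}P^{-m}\abs{X}^2\le CP^{1-\frac1{p^2}}h^{\frac2p}\le CP^{1-\frac1{p^2}}h^{\frac1{p^2}}\le C(P+h).
\]
Since $v^{1-n}h=r^{-p}u^p$, H\"older's inequality bounds the second term by
\[
C\int_{\R^n\setminus B_r}v^{1-n}P\,dx+C\norm{u}^p_{L^{\past}(\R^n\setminus B_r)},
\]
which tends to $0$ as $r\to\infty$. Letting $r\to\infty$ in~\eqref{eq:caccioppoli} completes the proof.
\end{proof}

\section{Proof of the stability result}\label{sec:proof}

We prove Theorem~\ref{th:main} in three steps. Below, $r\ge1$ is arbitrary, and $N$ is a positive exponent which depends only on $n$ and $p$ and may increase from line to line.

\subsection*{Step 1. Choice of the bubble.}

By~\eqref{eq:defs} and~\eqref{eq:vbounds},
\begin{equation}\label{eq:poly}
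v+\abs{\nabla v}+\abs{X}+P+P^{-1}\le Cr^N\quad\text{in }B_r.
\end{equation}
Proposition~\ref{prop:key}, the Cauchy--Schwarz inequality, and~\eqref{eq:structure} then give
\begin{equation}\label{eq:L1}
\int_{B_r}\bigl(\abs{E}+\abs{\nabla P}\bigr)\,dx\le Cr^N\delta^{\frac m2}.
\end{equation}
Let $\overline f$ denote the mean of $f$ over $B_1$. It differs from the mean $f_r$ over $B_r$ by at most $\abs{B_1}^{-1}\int_{B_r}\abs{f-f_r}\,dx$, so the Poincar\'e inequality implies
\begin{equation}\label{eq:poincare}
\int_{B_r}\abs{f-\overline f}\,dx\le Cr^{n+1}\int_{B_r}\abs{\nabla f}\,dx\quad\text{for }f\in W^{1,1}(B_r).
\end{equation}
Define
\[
z\coloneqq-\overline X/\overline P,\qquad X_0(x)\coloneqq\overline P\,(x-z),\qquad D\coloneqq\abs{P-\overline P}+\abs{X-X_0}.
\]
The field $X-X_0$ has mean zero on $B_1$, and its Jacobian matrix is $E+(P-\overline P)\Id$. Applying~\eqref{eq:poincare} first to $P$ and then to $X-X_0$, we deduce from~\eqref{eq:L1} that
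\begin{equation}\label{eq:D}
\int_{B_r}D\,dx\le Cr^N\delta^{\frac m2}.
\end{equation}

Since $v=(b+V^\ast(X))/P$, we set
\[
v_0\coloneqq\frac{b+V^\ast(X_0)}{\overline P}=\frac b{\overline P}+\frac{\overline P^{\frac1{p-1}}}{p'}H_0^{p'}(x-z)
\quad\text{and}\quad U\coloneqq v_0^{-\frac{n-p}p}.
\]
Then $\nabla v_0=a^{-1}(X_0)$, and comparison with~\eqref{eq:bubble} shows that
\[
U=U_p[z,\lambda]\quad\text{with}\quad\lambda=\frac b{\overline P}\,n^{\frac1p}\Bigl(\frac{n-p}{p-1}\Bigr)^{\frac1{p'}}.
\]
This bubble does not depend on $r$. By~\eqref{eq:poly} with $r=1$, we have $c\le\overline P\le C$ and $\abs{z}\le C$. Hence
\begin{equation}\label{eq:Udecay}
U(x)\le C(1+\abs{x})^{-\frac{n-p}{p-1}}\quad\text{and}\quad\abs{\nabla U(x)}\le C(1+\abs{x})^{-\frac{n-1}{p-1}}.
\end{equation}

\subsection*{Step 2. Closeness on a large ball.}

The function $y\mapsto(b+V^\ast(y))^{-1}$ is bounded and has bounded gradient on $\R^n$. Therefore
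\[
\abs*{\frac1v-\frac1{v_0}}=\abs*{\frac P{b+V^\ast(X)}-\frac{\overline P}{b+V^\ast(X_0)}}\le CD.
\]
Let $\gamma\coloneqq\min\bigl\{1,\frac{n-p}p,\frac1{p-1}\bigr\}$. The powers $t^{(n-p)/p}$ and $t^{n/p}$ are $\gamma$-H\"older continuous on bounded intervals, and both $1/v$ and $1/v_0$ are at most $C$. Thus
\[
\abs{u-U}+\abs[\big]{v^{-\frac np}-v_0^{-\frac np}}\le CD^\gamma.
\]
The map $a^{-1}$ is homogeneous of degree $\frac1{p-1}$ and $C^1$ away from the origin, so it is $\gamma$-H\"older continuous on each ball $B_L$, with constant $CL^{\frac1{p-1}-\gamma}$. By~\eqref{eq:poly},
\[
\abs{\nabla v-\nabla v_0}=\abs{a^{-1}(X)-a^{-1}(X_0)}\le Cr^ND^\gamma\quad\text{in }B_r.
\]
The formula for $\nabla u$ in~\eqref{eq:gradu}, its analogue for $\nabla U$, and~\eqref{eq:poly} now give $\abs{\nabla u-\nabla U}\le Cr^ND^\gamma$ in $B_r$. Put $w\coloneqq u-U$ and $\sigma\coloneqq\gamma m/2$. By~\eqref{eq:D} and H\"older's inequality,
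\begin{equation}\label{eq:local}
\int_{B_r}\bigl(\abs{w}+\abs{\nabla w}\bigr)\,dx\le Cr^N\delta^\sigma\quad\text{for all }r\ge1.
\end{equation}

\subsection*{Step 3. Conclusion.}

If $\delta=0$, then $u=U$ by~\eqref{eq:local}. If $\delta\ge1$, the theorem holds because $\norm{\nabla w}_{L^p(\R^n)}\le C$, by~\eqref{eq:bubble-energy} and~\eqref{eq:hyp}. So let $0<\delta<1$, fix $N$ as in~\eqref{eq:local}, and choose
\[
\tau\coloneqq\frac{n-p}{p(p-1)},\qquad r\coloneqq\delta^{-\frac\sigma{N+\tau}},\qquad
\varepsilon\coloneqq r^N\delta^\sigma=r^{-\tau}=\delta^{\frac{\sigma\tau}{N+\tau}}.
\]
Then~\eqref{eq:local} and~\eqref{eq:Udecay} give
\begin{equation}\label{eq:inout}
\int_{B_r}\bigl(\abs{w}+\abs{\nabla w}\bigr)\,dx+\norm{U}_{L^{\past}(\R^n\setminus B_r)}+\norm{\nabla U}_{L^p(\R^n\setminus B_r)}\le C\varepsilon.
\end{equation}
Thus $w$ is small inside $B_r$ and $U$ is small outside, and this makes the energy of $u=U+w$ split. Indeed, by the mean value theorem,
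\[
\abs[\big]{H^p(\nabla u)-H^p(\nabla U)-H^p(\nabla w)}\le C\bigl(\abs{\nabla U}+\abs{\nabla w}\bigr)^{p-1}\min\bigl\{\abs{\nabla U},\abs{\nabla w}\bigr\}.
\]
In $B_r$, the right-hand side is at most $C\abs{\nabla w}$, since $\abs{\nabla u}+\abs{\nabla U}\le C$. Its integral outside $B_r$ is at most $C\norm{\nabla U}_{L^p(\R^n\setminus B_r)}$, by H\"older's inequality. The same argument applies to $u^{\past}-U^{\past}-\abs{w}^{\past}$, since $u+U\le C$. Writing $e\coloneqq\int H^p(\nabla w)\,dx$, we obtain from~\eqref{eq:bubble-energy} and~\eqref{eq:inout}
\[
\abs*{\int H^p(\nabla u)\,dx-S_p^n-e}+\abs*{\int u^{\past}dx-S_p^n-\int\abs{w}^{\past}dx}\le C\varepsilon.
\]
By~\eqref{eq:hyp}, $\int u^{\past}dx=\int H^p(\nabla u)\,dx\le\frac32S_p^n$. Together with~\eqref{eq:sobolev} applied to $w$, this yields
\[
e\le\frac12S_p^n+C\varepsilon
\qquad\text{and}\qquad
e\le\int\abs{w}^{\past}dx+C\varepsilon\le\left(\frac e{S_p^n}\right)^{\!\frac p{n-p}}e+C\varepsilon.
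\]
If $e>\frac34S_p^n$, the first inequality gives $e\le\frac23e+C\varepsilon$. Otherwise, the second gives $e\le(\frac34)^{\frac p{n-p}}e+C\varepsilon$. In both cases $e\le C\varepsilon$, and so
\[
\norm{u-U}_{\Dp}\le C\delta^\vartheta\quad\text{with}\quad\vartheta\coloneqq\frac{\sigma\tau}{p\,(N+\tau)}\in(0,1).
\]
Since $\sigma$, $\tau$, and $N$ depend only on $n$ and $p$, Theorem~\ref{th:main} is proved.\qed

\begin{remark}\label{rem:class}
The value $\frac32S_p^n$ matters only in Step~3. Everything up to~\eqref{eq:local} holds for any finite energy, with constants depending on that energy. If $\kappa\equiv1$, then $\kappa_0(u)=1$ and $\delta=0$, so~\eqref{eq:local} shows that every positive solution in $\Dp$ is a bubble. This is the classification theorem of~\cite{cfr} in $\R^n$, stated as Theorem~1.1 in~\cite{acg}.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:bounded}}\label{app}

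We use the classical truncation method, as in~\cite[Chapter~2]{lu}. Suppose that $u$ is not essentially bounded. For $k>0$, set $u_k\coloneqq(u-k)_+$ and $y(k)\coloneqq\int u_k\,dx$. Then
\begin{equation}\label{eq:ydecay}
0<k^{\past-1}y(k)\le\int_{\{u>k\}}u^{\past}dx\to0\quad\text{as }k\to\infty,
\end{equation}
and $y$ is locally Lipschitz, with $-y'(k)=\abs{\{u>k\}}$ for a.e.\ $k$. Testing~\eqref{eq:main} with $u_k$ and using~\eqref{eq:sobolev}, we get
\[
S_p^p\norm{u_k}^p_{L^{\past}(\R^n)}\le\int\kappa\,u^{\past-1}u_k\,dx\le C\norm{u_k}^{\past}_{L^{\past}(\R^n)}+Ck^{\past-1}y(k).
\]
Since $\norm{u_k}_{L^{\past}(\R^n)}\to0$ and $\past>p$, the first term on the right can be absorbed for large $k$. For a.e.\ such $k$, H\"older's inequality gives
\[
y^p\le\norm{u_k}^p_{L^{\past}(\R^n)}\,(-y')^{\frac{p(\past-1)}{\past}}\le Ck^{\past-1}\,y\,(-y')^{\frac{p(\past-1)}{\past}}.
\]
With $\theta\coloneqq\frac{\past-p}{p(\past-1)}$, this says that $-(y^\theta)'\ge c\,k^{-\past/p}$. Integrating over $(k,\infty)$, we find
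\[
y(k)^\theta\ge c\,k^{1-\frac{\past}{p}}=c\,k^{-\theta(\past-1)}
\]
for all large $k$, which contradicts~\eqref{eq:ydecay}.\qed

\end{document}
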